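\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Prop}{Proposition}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\T}{\mathcal{T}}
\begin{document}
\title{Betti numbers and the subgroup growth of virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Schlage-Puchta's theorem that the growth
coefficients of infinite, finitely generated, virtually free groups are
precisely the non-negative rational numbers. We express the coefficient
through the first Betti numbers of the subgroups of finite index, and
evaluate this expression for certain HNN extensions of alternating groups.
\end{abstract}
\maketitle

Let $\Gamma$ be a finitely generated group, and let $s_n(\Gamma)$ count its
subgroups of index $n$. The growth coefficient of $\Gamma$ is
\[
\mu(\Gamma)=\limsup_{n\to\infty}\frac{\log s_n(\Gamma)}{n\log n}.
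\]
We leave aside finite groups, for which $s_n$ eventually vanishes.
M\"uller \cite{Mueller} determined $\mu$ for free products of finite groups.
The values taken on all virtually free groups were found by Schlage-Puchta
\cite[Theorem~1]{SP}, and our purpose is to give a simpler proof of his
result.

\begin{Theo}
\label{thm:Main}
A real number is the growth coefficient of an infinite, finitely generated,
virtually free group if and only if it is rational and non-negative.
\end{Theo}

As in \cite{SP}, the two directions are treated separately. The required
examples are supplied by the next theorem. Here $F_d$ is the free group of
rank $d$, and $A_m\leq A_k$ is the alternating group on the first $m$ of $k$
points.

\begin{Theo}
\label{thm:Alt}
For integers $\ell,m\geq5$ and $d\geq0$ the group
\[
\Gamma_{\ell,m,d}=\langle A_{\ell+m},t\mid ta=at\text{ for all }a\in A_m\rangle\ast F_d
\]
is virtually free, and $\mu(\Gamma_{\ell,m,d})=d+\frac{\ell}{\ell+m}$.
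\end{Theo}

The other direction comes from a formula for $\mu$. Write $b(H)$ for the
first Betti number of a group $H$, that is, the torsion-free rank of its
abelianization.

\begin{Theo}
\label{thm:Betti}
If $\Gamma$ is infinite, finitely generated and virtually free, then
\[
\mu(\Gamma)=\max_H\frac{b(H)-1}{(\Gamma:H)}\geq0,
\]
where $H$ runs over the subgroups of finite index. In particular, since the
maximum is attained, $\mu(\Gamma)\in\mathbb{Q}$.
\end{Theo}

For groups of the shape used in Theorem~\ref{thm:Alt} this formula reduces to
a count of orbits. We write $A\backslash X$ for the set of orbits of a group
$A$ on a set $X$.

\begin{Prop}
\label{prop:HNN}
Let $A\leq G$ be finite groups, and let $d\geq0$. Then
$\Gamma=\langle G,t\mid ta=at\text{ for all }a\in A\rangle\ast F_d$ is
virtually free, and
\begin{equation}
\label{eq:HNN}
\mu(\Gamma)=d+\max_X\frac{|A\backslash X|-1}{|X|},
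\end{equation}
where $X$ runs over the transitive $G$-sets.
\end{Prop}

The examples in \cite{SP} are amalgams of two symmetric or alternating groups
over a group of prime order. Their analysis involves separate estimates for
intransitive, imprimitive and primitive subgroups, a bound of Mar\'oti which
rests on the classification of finite simple groups, and a computer check of
the primitive groups of degree at most $24$. Dirichlet's theorem is then used
to choose the parameters. In our examples the edge group is a large simple
group, so that nearly everything depends on its fixed points, and these are
easy to count. None of the tools just listed is needed. For
Theorem~\ref{thm:Betti} we count subgroups directly by their generators. This
replaces both the enumeration of homomorphisms $\Gamma\to S_n$ in \cite{SP}
and the passage from homomorphisms back to subgroups.

Several ideas are taken from earlier work. From \cite{SP} we keep the linear
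program in Lemma~\ref{Lem:Max}, which we derive in full (see also \cite{LL}
for its equations), the free factor which adjusts the integral part, and the
plan of showing that a point stabilizer is extremal by viewing a proportion
of fixed points as a probability. Our upper bound follows the method by which
Kahn and Markovic \cite[Section~2]{KM} count surface subgroups: choose a
tree, and then an unordered set of further edges. Obtaining lower bounds from
free quotients is standard, see for instance \cite{BPR}.

\section{Preliminary observations}

We need two standard facts on graphs of groups. The first is the theorem of
Karrass, Pietrowski and Solitar \cite{KPS}, also the starting point of
\cite{SP}: a group $\Gamma$ is finitely generated and virtually free if and
only if it is the fundamental group of a finite graph of finite groups. This
means that there are a finite connected graph $(V,E)$, each edge being listed
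with one orientation, a spanning tree with edge set $E_0$, finite groups
$G_v$ and $G_e$, and embeddings $\alpha_e:G_e\to G_u$, $\omega_e:G_e\to G_v$
for each edge $e$ from $u$ to $v$, such that $\Gamma$ is generated by the
groups $G_v$ and letters $t_e$ with defining relations
\begin{equation}
\label{eq:Rel}
t_e\alpha_e(a)t_e^{-1}=\omega_e(a)\quad(e\in E,\ a\in G_e),
\qquad t_e=1\quad(e\in E_0).
\end{equation}
We regard $G_e$ as a subgroup of $\Gamma$ by means of $\alpha_e$. The group
$\Gamma$ acts without inversions on a tree $\T$ of bounded degree, with
vertex set $\coprod_v\Gamma/G_v$ and edge set $\coprod_e\Gamma/G_e$
\cite[I.5.3]{Serre}. Fix a vertex $o$ of $\T$.

The second fact is part of the structure theorem for groups acting on trees
\cite[I.5.4, Theorem~13]{Serre}. Let $H\leq\Gamma$ have finite index, and let
$b$ be the number of edges of the graph $H\backslash\T$ outside a spanning
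tree. This spanning tree lifts to a subtree $D$ of $\T$ containing $o$, and
the other edges yield elements $h_1,\ldots,h_b\in H$, with the following
properties.
\begin{enumerate}
\item[(i)] $D$ contains exactly one vertex from each $H$-orbit of vertices.
\item[(ii)] Each $h_i$ maps some vertex of $D$ to a neighbour of a vertex of
$D$.
\item[(iii)] $H$ is generated by the $h_i$ and the stabilizers $H_x$ of the
vertices $x$ of $D$.
\item[(iv)] Some homomorphism $H\to F_b$ maps $h_1,\ldots,h_b$ to a basis.
\end{enumerate}
As the groups $H_x$ are finite, (iii) and (iv) show that $b=b(H)$.

For a finite $\Gamma$-set $X$ put
\[
f(X)=\sum_{e\in E}|G_e\backslash X|-\sum_{v\in V}|G_v\backslash X|.
\]

\begin{Lem}
\label{Lem:Orbits}
If $H\leq\Gamma$ has finite index, then $b(H)-1=f(\Gamma/H)$.
\end{Lem}
\begin{proof}
The left side is the number of edges of $H\backslash\T$ minus the number of
its vertices. For $K\leq\Gamma$, inversion of double cosets matches the
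$H$-orbits on $\Gamma/K$ with the $K$-orbits on $\Gamma/H$. Apply this to
$K=G_e$ and $K=G_v$.
\end{proof}

Let us see why Theorems~\ref{thm:Alt} and~\ref{thm:Betti} imply
Theorem~\ref{thm:Main}. By Theorem~\ref{thm:Betti} only non-negative rational
numbers occur. An integer $d\geq0$ equals $\mu(F_{d+1})$ by the same theorem,
since a subgroup of index $n$ in $F_{d+1}$ is free of rank $dn+1$. Any other
non-negative rational number can be written as $d+\frac pq$ with integers
$d\geq0$ and $0<p<q$, and is then equal to $\mu(\Gamma_{5p,\,5(q-p),\,d})$.

\section{Proof of Theorem~\ref{thm:Betti}}

\begin{Lem}
\label{Lem:Max}
The ratio $f(X)/|X|$ has a maximum $\lambda$ on the non-empty finite
$\Gamma$-sets, and this maximum is attained by a transitive one.
\end{Lem}
\begin{proof}
Consider a family $(X_v)_{v\in V}$, where $X_v$ is a finite $G_v$-set. Let
$\xi$ be the vector recording, for each $v$, the multiplicities in $X_v$ of
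the finitely many transitive $G_v$-sets. Call the family admissible if for
each edge $e$ from $u$ to $v$ the sets $X_u$ and $X_v$ are isomorphic as
$G_e$-sets, where $G_e$ acts through $\alpha_e$ and $\omega_e$, respectively.
Comparing multiplicities of transitive $G_e$-sets turns this condition into a
finite system of homogeneous linear equations in $\xi$ with integer
coefficients.

The restrictions of a finite $\Gamma$-set $X$ form an admissible family, the
isomorphisms being the $t_e$. Conversely, given an admissible family, choose
an isomorphism for each edge. Those belonging to the spanning tree identify
all the $X_v$ with one set $X$. If the remaining $t_e$ act by the remaining
isomorphisms, then (\ref{eq:Rel}) holds, and $X$ is a $\Gamma$-set.

The sizes $|X_v|$ and the number $f(X)$ are linear forms in $\xi$ with
integer coefficients. The non-negative real solutions of our system for which
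all the sizes equal $1$ form a bounded polytope $P$ defined over
$\mathbb{Q}$. Each non-empty finite $\Gamma$-set $X$ gives a point
$\xi/|X|\in P$, at which $f$ has the value $f(X)/|X|$. Clearing denominators,
we see that every rational point of $P$ arises in this way. Now $f$ takes its
maximum on $P$ at a vertex, and vertices are rational, so $\lambda$ exists.
Finally, $f(X)/|X|$ is a weighted mean of the corresponding ratios for the
$\Gamma$-orbits in $X$, so $\lambda$ is attained by a single orbit.
\end{proof}

By Lemmas~\ref{Lem:Orbits} and~\ref{Lem:Max}, the maximum in
Theorem~\ref{thm:Betti} exists and equals $\lambda$. We have $\lambda\geq0$,
because $\Gamma$ has a non-trivial free subgroup of finite index. It remains
to prove $\mu(\Gamma)=\lambda$.

For the lower bound choose a subgroup $H$ attaining the maximum, let $j$ be
its index, and put $b=b(H)=\lambda j+1\geq1$. Let the first generator of
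$F_b$ act on $\{1,\ldots,n\}$ as the cycle $(1\,2\ldots n)$, and let the
others act arbitrarily. These $n!^{b-1}$ transitive actions give distinct
stabilizers of the point $1$: two actions with the same stabilizer are
conjugate under a permutation which fixes $1$ and commutes with the cycle,
and only the identity does so. By (iv), $H$ maps onto $F_b$. Hence
$s_{jn}(\Gamma)\geq n!^{\lambda j}$ for all $n$, and therefore
$\mu(\Gamma)\geq\lambda$.

For the upper bound let $c\geq2$ be an integer bounding $|V|$, the orders
$|G_v|$, and the degrees in $\T$. By (iii), a subgroup $H$ of index $n$ is
determined by the tree $D$, the stabilizers $H_x$ of its vertices, and the
unordered set $\{h_1,\ldots,h_b\}$. We count these in turn.

By (i), $D$ has at most $cn$ vertices. It is traced out by a walk of length
less than $2cn$ starting at $o$, so there are at most $c^{2cn}$ choices for
$D$. Each $H_x$ is a subset of the stabilizer $\Gamma_x$, which has at most
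$c$ elements, so there are at most $2^{c^2n}$ choices for all the $H_x$
together. By (ii), each $h_i$ maps one of the at most $cn$ vertices of $D$ to
one of their at most $c^2n$ neighbours, and for each such pair of vertices at
most $c$ elements of $\Gamma$ do this. Thus the $h_i$ lie in a set of at most
$c^4n^2$ elements which depends only on $D$. They are distinct by (iv), and
$b=b(H)\leq\lambda n+1$. For a given $b$, the number of choices for
$\{h_1,\ldots,h_b\}$ is therefore at most
\[
\binom{c^4n^2}{b}\leq(c^4n)^b\,\frac{n^b}{b!}\leq(c^4n)^{\lambda n+1}e^n.
\]
Multiplying the three bounds and summing over the at most $\lambda n+2$
values of $b$ gives $s_n(\Gamma)\leq n^{\lambda n}e^{\mathcal{O}(n)}$. Hence
$\mu(\Gamma)\leq\lambda$, and Theorem~\ref{thm:Betti} follows.

\section{Proof of Proposition~\ref{prop:HNN}}

The group $\Gamma$ is the fundamental group of a graph of groups with one
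vertex, carrying $G$, one loop carrying $A$, and $d$ loops carrying the
trivial group. It is therefore infinite and virtually free, and
\[
f(X)=d|X|+|A\backslash X|-|G\backslash X|.
\]
By the previous section, $\mu(\Gamma)$ is the maximum of $f(X)/|X|$ over the
non-empty finite $\Gamma$-sets. This ratio depends only on the action of $G$,
and every $G$-set becomes a $\Gamma$-set if $t$ and $F_d$ act trivially. So
we may maximize over $G$-sets instead. As $f$ is additive over $G$-orbits,
transitive $G$-sets suffice, and we obtain (\ref{eq:HNN}).

\section{Proof of Theorem~\ref{thm:Alt}}

Put $k=\ell+m$ and $r=\ell/k$. For $S\subseteq\{1,\ldots,k\}$ let $\Alt(S)$
be the group of even permutations fixing every point outside $S$.

\begin{Lem}
\label{Lem:Fix}
Suppose that $U\leq A_k$ contains no point stabilizer of $A_k$. Then the
proportion of points of $A_k/U$ fixed by $A_m$ is at most $r^2$.
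\end{Lem}
\begin{proof}
Call a set $S$ full if $|S|\geq3$ and $\Alt(S)\leq U$. We recall the
classical argument that the union of two full sets $S,S'$ with a common point
$a$ is full. Choose distinct $i,j\in S$ which lie both inside or both outside
$S'$. The group $\Alt(S\cup S')$ is generated by its $3$-cycles $(i\,j\,x)$,
and those with $x\in S$ lie in $U$. Let $x\in S'\setminus S$. If $i,j\in S'$,
then $(i\,j\,x)\in\Alt(S')$. Otherwise $(i\,j\,x)$ is conjugate to
$(i\,j\,a)$ under $\Alt(S')$. In both cases it lies in $U$.

Consequently the maximal full sets are pairwise disjoint, and by hypothesis
each has at most $k-2$ points. We claim that there are at most
$\binom{k-2}{m}$ full sets of size $m$. This is clear if there is at most one
maximal full set. Otherwise take points $x\neq y$ in one maximal full set and
$x'\neq y'$ in another, and identify $x$ with $x'$ and $y$ with $y'$. The
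resulting map from $\{1,\ldots,k\}$ onto a set of $k-2$ points is injective
on each maximal full set, and the images of two such sets share at most $2<m$
points. Hence distinct full $m$-sets are mapped to distinct $m$-sets, which
proves the claim.

A coset $gU$ is fixed by $A_m$ if and only if $g^{-1}\{1,\ldots,m\}$ is full.
For $g$ chosen uniformly in $A_k$ this set is uniformly distributed among the
$m$-sets. The proportion of fixed points is thus at most
\[
\binom{k-2}{m}\Big/\binom{k}{m}=\frac{\ell(\ell-1)}{k(k-1)}\leq r^2.\qedhere
\]
\end{proof}

By Proposition~\ref{prop:HNN} it suffices to show that the maximum of
$(|A_m\backslash X|-1)/|X|$ over the sets $X=A_k/U$ equals $r$.

Suppose first that $U$ contains a point stabilizer. Since $A_k$ is doubly
transitive, point stabilizers are maximal subgroups, so $X$ is either a
single point or the natural $A_k$-set $\{1,\ldots,k\}$. In the first case the
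ratio is $0$. In the second case $A_m$ has $\ell$ fixed points and one
further orbit, and the ratio is exactly $\ell/k=r$.

For every other $U$, Lemma~\ref{Lem:Fix} applies. The group $A_m$ is simple
of order greater than $(m-1)!$, so each of its orbits is either a fixed point
or has at least $m$ points. Therefore
\[
\frac{|A_m\backslash X|}{|X|}\leq r^2+\frac{1-r^2}{m}
\leq r^2+\frac2m(1-r)\leq r^2+r(1-r)=r,
\]
where $\frac2m\leq r$ holds because
$\frac1{rm}=\frac1\ell+\frac1m\leq\frac25$. The maximum is thus $r$. This
proves Theorem~\ref{thm:Alt}, and with it Theorem~\ref{thm:Main}.

\end{document}
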